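\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Statistical solutions to the SME via the pendulum]{Statistical solutions to the Schr\"odinger map equation in 1D, via the pendulum equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gussetti and Hofmanov\'a showed that the Schr\"odinger map equation on an interval, with Neumann boundary conditions, has statistically stationary solutions which are random and non-constant in space and time. We give an elementary one-page proof of their theorem, including all its estimates: a uniformly distributed rotation is applied to a solution built from one swing of a pendulum. The original solutions are inviscid limits of the stochastic Landau--Lifshitz--Gilbert equation. For these we give a separate short proof, in which one identity yields both the moment bounds and almost sure non-triviality. Stationary solutions to the stochastic Schr\"odinger map equation and to the binormal curvature flow follow as corollaries.
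\end{abstract}
\maketitle

\section{Introduction}
This note is about the following question: \textit{how much is needed to produce a non-trivial statistically stationary solution to the Schr\"odinger map equation (SME)?} On the interval $D=(0,L)$ the equation is
\begin{equation}\label{SME}
z_t=z_0+\int_0^t z_r\times\partial_x^2z_r\dd r,\qquad |z_t|=1,\qquad \partial_xz_t|_{\partial D}=0,
\end{equation}
and a statistically stationary solution is a stationary process whose trajectories solve it. Constant maps are trivial examples. Non-trivial ones were obtained by E.~Gussetti and M.~Hofmanov\'a \cite{GH}, by letting $\nu\to0$ in stationary solutions to the stochastic Landau--Lifshitz--Gilbert (LLG) equation
\begin{equation}\label{LLG}
\mathrm du=\big[u\times\partial_x^2u-\nu\,u\times(u\times\partial_x^2u)\big]\dd t+\sqrt\nu\,h\,u\times\circ\dd W,\qquad |u|=1,\qquad \partial_xu|_{\partial D}=0.
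\end{equation}
Here $W$ is a Brownian motion in $\R^3$. Throughout, $\|\cdot\|$ is the norm of $L^2(D)$, $\av{\cdot}$ is the average over $D$, and we fix
\[
h\in W^{1,\infty}(D;\R),\qquad A:=\|\partial_xh\|^2 .
\]

\subsection{The first main result: an explicit statistically stationary solution.}
The next statement collects all the assertions of \cite[Theorems 1.1 and 1.2]{GH}. In b.\ the bound $\lesssim_D A+1$ of \cite{GH} is replaced by $A+3$, and in d.\ positive probability is replaced by probability one.

\begin{theorem}\label{th:main}
There is a stationary $H^1$-valued process $Z$ with the following properties.
\begin{itemize}
\item[a.] Almost every trajectory is a global strong solution to \eqref{SME} and belongs to
\[
L^\infty([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)\cap C([0,\infty);H^1).
\]
\item[b.] For all $t\ge0$ and $p\in[1,\infty)$,
\[
\E\|Z_t\times\partial_x^2Z_t\|^2\le A,\qquad
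\E\|\partial_x^2Z_t\|^2+\E\|\partial_xZ_t\|_{L^4}^4+\E\|\partial_xZ_t\|^p\le A+3 .
\]
\item[c.] Almost surely $\|\partial_xZ_t\|$, $\av{Z_t}$ and $\|Z_t-Q\|$, for every $Q\in\mathbb S^2$, do not depend on $t$.
\item[d.] If $\partial_xh\ne0$, then almost surely $\partial_xZ_t\neq0$ and $\partial_x^2Z_t\ne0$ for all $t$, and $t\mapsto Z_t$ is not constant. If $\partial_xh=0$, then almost surely $Z$ is constant in space and time.
\item[e.] If $h\ne0$, then $Z$ is not almost surely equal to a deterministic trajectory.
\item[f.] If $\partial_xh\ne0$, then $Z$ is not of the form $\sum_{j\in\mathbb N}g^j_t(x)1_{\Omega_j}(\omega)$ for a countable partition $(\Omega_j)$ of the probability space, nor of the form $\sum_{j\le n}g^j_t(\omega)1_{D_j}(x)$ for a finite Borel partition $(D_j)$ of $D$.
\end{itemize}
\end{theorem}

The idea is as follows. Suppose that a map takes values in a great circle, and that its angle, as a function of $x$, solves the pendulum equation. Then the SME just spins this map about a fixed axis. The Neumann condition holds if the pendulum is at its turning points when $x=0$ and $x=L$. After a uniformly distributed rotation, the spinning no longer changes the law. The proof uses no stochastic calculus, no compactness and no well-posedness theory.

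\subsection{The second main result: the inviscid limit.}
The process just described lives on a single orbit of the rotation group, and we do not claim that it is the one constructed in \cite{GH}. The results of \cite{GH} can also be read as statements about the inviscid limit of \eqref{LLG}, so we prove them in that form as well.

\begin{theorem}\label{th:limit}
For $\nu\in(0,1]$ let $z^\nu$ be any stationary solution to \eqref{LLG}. The laws of $z^\nu$ are tight in $C([0,\infty);L^2)$. Every limit in law $Z$ along a sequence $\nu_j\to0$ is stationary in $H^1$, has properties a.\ and c.--f.\ of Theorem \ref{th:main}, and satisfies, for $t\ge0$ and $n\in\mathbb N$,
\begin{equation}\label{bounds}
\begin{gathered}
\E\|Z_t\times\partial_x^2Z_t\|^2\le A,\qquad \E\|\partial_xZ_t\|^{2n}\le n!\,(L^2A)^n,\\
\E\|\partial_xZ_t\|_{L^4}^4\le\E\|\partial_x^2Z_t\|^2\le A+2L^3A^2 .
\end{gathered}
\end{equation}
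\end{theorem}

Stationary solutions to \eqref{LLG} exist by the work of E.~Gussetti \cite{G}, which is also the starting point of \cite{GH}. We use no estimate from either paper. The bounds \eqref{bounds} are explicit forms of those derived in \cite[Lemmas 3.5, 3.7 and Section 4]{GH}, whose constants depend on $p$ and $h$. A bound uniform in $p$, as in Theorem \ref{th:main} b., is in general false for the inviscid limit (Remark \ref{rem:p}).

Two things shorten the proof. First, we test It\^o's formula with $s^ne^{-\lambda s}$: the limit $\lambda\to0$ gives all the moments, and $\lambda\to\infty$ gives non-triviality. Second, since $|z^\nu|=1$, estimates at a fixed time suffice for tightness in a Polish space. This removes the maximal estimates in $H^1$, the fractional Sobolev embeddings, the space of weakly continuous paths and the Skorokhod--Jakubowski theorem used in \cite{GH}.

\subsection{Consequences for the stochastic SME and the binormal curvature flow.}
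We also recover the existence statements \cite[Theorems 1.5 and 1.6]{GH}, without a further limit.

\begin{corollary}\label{cor}
Let $Z$ be as in Theorem \ref{th:main} or Theorem \ref{th:limit}.
\begin{itemize}
\item[a.] The equation $\mathrm dY=Y\times\partial_x^2Y\dd t+Y\times\circ\dd B$, with $B$ a Brownian motion in $\R^3$, has a stationary martingale solution $Y_t=G_tZ_t$ with $G_t\in SO(3)$. In particular $Y$ has the regularity and the moment bounds of $Z$, conserves $\|\partial_xY_t\|$ and $|\av{Y_t}|$, and depends on $x$ if and only if $\partial_xh\neq0$. Stationary solutions are therefore not unique.
\item[b.] The process $\gamma_t(x)=\int_0^xZ_t(y)\dd y$ is stationary, has paths in $C([0,\infty);H^2)$ and solves $\partial_t\gamma=\partial_x\gamma\times\partial_x^2\gamma$, $|\partial_x\gamma|=1$. It is not deterministic if $h\ne0$. Each of $\partial_x^2\gamma\neq0$ and $\partial_t\gamma\ne0$ is equivalent to $\partial_xh\ne0$.
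\end{itemize}
\end{corollary}

\subsection{Literature.}
The deterministic solution behind Theorem \ref{th:main} is classical. It is the tangent field of a rotating planar elastica, found as a vortex filament by H.~Hasimoto \cite{Has} and contained in the family of S.~Kida \cite{Kida}. For such solutions in the language of Schr\"odinger maps, see \cite{JS,GV,SV}. Averaging over a compact group is also a standard source of invariant measures. What we add is the observation that half a period of this solution, so averaged, has every property listed in \cite{GH}.

Theorem \ref{th:limit} belongs to the fluctuation-dissipation method of S.~Kuksin and A.~Shirikyan \cite{K04,KS}. The approximation \eqref{LLG}, the It\^o identities \eqref{itoE} and \eqref{itoF}, and the idea of detecting non-triviality through $|\av u|^2$ are taken from \cite{GH}. Balance relations with a free test function, and their use near zero, go back to \cite{K08,Sh}. E.~Gussetti and M.~Sy \cite{GS} already obtained non-triviality with probability one, for a noise expanded in the trigonometric basis. They deduce it from small-ball estimates for the same observable, proved with local times. Our argument needs no local times, but does not give their finer results.

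\subsection{Organization of the paper.}
Section \ref{sec:not} fixes notation, and Section \ref{sec:main} contains the whole proof of Theorem \ref{th:main}. Independently of it, Sections \ref{sec:LLG} and \ref{sec:limit} prove Theorem \ref{th:limit}, using two standard facts stated in Appendix \ref{app}. Corollary \ref{cor} is proved in Section \ref{sec:other}.

\section{Notations and setting.}\label{sec:not}
The spaces $L^p$ and $H^k$ consist of $\R^3$-valued maps on $D$. We write $(\cdot,\cdot)$ for the product of $L^2$ and $e_1,e_2,e_3$ for the standard basis. Put
\[
V:=\{u\in H^2:\ |u|=1,\ \partial_xu(0)=\partial_xu(L)=0\}.
\]
A strong solution to \eqref{SME} is a path in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^2)$ which lies in $V$ for a.e.\ $t$ and satisfies the integral equation in $L^2$. A process is stationary if its finite-dimensional laws are invariant under time shifts.

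For $u\in V$, differentiating $|u|^2=1$ gives $u\cdot\partial_xu=0$ and $u\cdot\partial_x^2u=-|\partial_xu|^2$. Hence
\begin{equation}\label{geo}
\begin{aligned}
u\times\partial_x^2u&=\partial_x(u\times\partial_xu),&\qquad |\partial_x^2u|^2&=|u\times\partial_x^2u|^2+|\partial_xu|^4,\\
|u\times\partial_xu|&=|\partial_xu|,& -u\times(u\times\partial_x^2u)&=\partial_x^2u+|\partial_xu|^2u .
\end{aligned}
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{One swing of a pendulum.}
For $k\in[0,1)$ set
\[
w(s):=\sqrt{1-k^2\sin^2s},\qquad c:=\frac1L\int_{-\pi/2}^{\pi/2}\frac{\mathrm ds}{w(s)} .
\]
Let $\psi$ solve $\psi'=c\,w(\psi)$ with $\psi(0)=-\pi/2$. By the choice of $c$, it increases to $\psi(L)=\pi/2$. Define $\theta:=2\arcsin(k\sin\psi)$. Since $\sin(\theta/2)=k\sin\psi$ and $\cos(\theta/2)=w(\psi)$,
\begin{equation}\label{pend}
\theta'=2kc\cos\psi,\qquad \theta''=-2kc^2w(\psi)\sin\psi=-c^2\sin\theta,\qquad\theta'(0)=\theta'(L)=0 .
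\end{equation}
As $k\to0$ we have $c\to\pi/L$, so $\theta'$ and $\theta''$ tend to zero uniformly. Take $k=0$ if $A=0$, and otherwise take $k>0$ small enough. In both cases we get
\begin{equation}\label{small}
\|\theta''\|^2\le A,\qquad\|\theta'\|\le1,\qquad\|\theta'\|_{L^4}\le1 .
\end{equation}

\subsection{The process.}
The smooth map $q:=(\sin\theta,0,\cos\theta)$ belongs to $V$ and satisfies $q\times q'=\theta'e_2$. Thus
\begin{equation}\label{releq}
q\times q''=\theta''e_2=-c^2\sin\theta\,e_2=-c^2\,e_3\times q .
\end{equation}
Let $S_t$ be the rotation about $e_3$ through the angle $-c^2t$. Let $R$ be distributed according to the Haar probability measure of $SO(3)$, and define
\[
Z_t(x):=R\,S_t\,q(x).
\]
This process is stationary, because $Z_{t+\tau}=(RS_\tau)S_tq$ and $RS_\tau$ has the law of $R$.

\subsection{Proof of a.--f.}
\begin{itemize}
\item[a.] Rotations commute with the cross product, so \eqref{releq} gives
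\[
\partial_tZ_t=RS_t(-c^2e_3\times q)=RS_t(q\times q'')=Z_t\times\partial_x^2Z_t .
\]
The trajectories are smooth, periodic in time and $V$-valued.
\item[b.] Pointwise, $|\partial_xZ_t|=|\theta'|$, $|Z_t\times\partial_x^2Z_t|=|\theta''|$ and $|\partial_x^2Z_t|^2=|\theta''|^2+|\theta'|^4$. Now use \eqref{small}.
\item[c.] We have $\|\partial_xZ_t\|=\|\theta'\|$ and $\partial_t\av{Z_t}=\av{\theta''}RS_te_2=0$. Moreover $\|Z_t-Q\|^2=2L(1-\av{Z_t}\cdot Q)$.
\item[d.] If $A=0$, then $Z\equiv Re_3$. If $A>0$, then $\theta'$ is positive in $D$ and zero on $\partial D$, so $\theta''\not\equiv0$. By the formulas in b., none of $\partial_xZ_t$, $\partial_x^2Z_t$, $\partial_tZ_t$ is the zero function.
\item[e.] The vector $Z_0(0)=Rq(0)$ is uniform on $\mathbb S^2$, so no single trajectory has positive probability.
\item[f.] The previous line also excludes the first form. For the second, a continuous step function on an interval is constant, and $Z_t$ is not. \qed
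\end{itemize}

\section{Some results on the stochastic LLG equation}\label{sec:LLG}
For $u\in V$ write $\cE(u):=\|\partial_xu\|^2$ and $\cD(u):=\|u\times\partial_x^2u\|^2$. Integrating the first identity in \eqref{geo} from $0$ to $x$ gives $|\partial_xu(x)|^2\le L\cD(u)$. Therefore
\begin{equation}\label{poinc}
\cE\le L^2\cD,\qquad\|\partial_x^2u\|^2\le\cD+L\,\cE\cD .
\end{equation}

Since $\sum_i(a\times e_i)\times e_i=-2a$, the It\^o form of \eqref{LLG} is
\begin{equation}\label{ito}
\mathrm du=f\dd t+\sqrt\nu\,hu\times\mathrm dW,\qquad f:=u\times\partial_x^2u-\nu\,u\times(u\times\partial_x^2u)-\nu h^2u .
\end{equation}
A stationary solution is an adapted stationary process which satisfies \eqref{ito} in $L^2$, with paths in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^2)$ that lie in $V$ for a.e.\ $t$. By stationarity, $u_t\in V$ almost surely for each $t$. In this section $u$ is such a solution, and functionals inside an expectation are evaluated at $u_0$.

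\subsection{A balance relation.}
\begin{lemma}\label{lem:bal}
Let $X\ge0$, $\beta$ and $\sigma$ be Borel functionals such that
\[
\mathrm dX(u_t)=2\nu\beta(u_t)\dd t+2\sqrt\nu\,\sigma(u_t)\cdot\mathrm dW_t,\qquad|\sigma|^2\le CX,\qquad\E\beta^+<\infty .
\]
Then, for $\phi(s)=s^ne^{-\lambda s}$ with an integer $n\ge0$ and $\lambda>0$,
\[
\E\big[\phi(X)\beta+\phi'(X)|\sigma|^2\big]=0 .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be a primitive of $\phi$. It\^o's formula gives
\[
\Phi(X(u_1))-\Phi(X(u_0))=2\nu\int_0^1\big[\phi(X)\beta+\phi'(X)|\sigma|^2\big](u_t)\dd t+2\sqrt\nu\int_0^1[\phi(X)\sigma](u_t)\cdot\mathrm dW_t .
\]
The functionals $\Phi(X)$, $\phi(X)\sigma$ and $\phi'(X)|\sigma|^2$ are bounded, and $\phi(X)\beta$ has integrable positive part. We may thus take expectations, and stationarity gives the claim.
\end{proof}

\subsection{The energy and the space average.}
\begin{lemma}\label{lem:mom}
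The bounds \eqref{bounds} hold with $u$ in place of $Z$.
\end{lemma}
\begin{proof}
Using $u\cdot\partial_xu=0$ and $\sum_i|a\times e_i|^2=2|a|^2$, we find
\[
(\partial_x^2u,f)=\nu\cD+\nu\|h\partial_xu\|^2,\qquad\sum_i\|\partial_x(hu)\times e_i\|^2=2A+2\|h\partial_xu\|^2 .
\]
Lemma \ref{lem:A1} therefore yields
\begin{equation}\label{itoE}
\mathrm d\cE=2\nu(A-\cD)\dd t+2\sqrt\nu\,\sigma_{\cE}\cdot\mathrm dW,\qquad\sigma_{\cE}:=\int_D\partial_xh\,(\partial_xu\times u)\dd x,\qquad|\sigma_{\cE}|^2\le A\cE .
\end{equation}
Apply Lemma \ref{lem:bal}, note that $\phi'(\cE)|\sigma_\cE|^2\le nA\cE^n$, and let $\lambda\downarrow0$. By monotone convergence,
\[
\E[\cE^n\cD]\le(n+1)A\,\E[\cE^n],\qquad n\ge0 .
\]
The case $n=0$ is $\E\cD\le A$. As $\cE\le L^2\cD$, induction gives $\E[\cE^n]\le n!(L^2A)^n$. In particular $\E[\cE\cD]\le2L^2A^2$, and the remaining bounds follow from \eqref{poinc} and \eqref{geo}.
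\end{proof}

Next consider the functionals
\[
F:=1-|\av u|^2=\av{|u-\av u|^2},\qquad
\beta_F:=\av{(h^2-|\partial_xu|^2)u}\cdot\av u-|\av{hu}|^2,\qquad
\sigma_F:=\av{hu}\times\av u .
\]
They are continuous on the sphere-valued maps in $H^1$. Since $\sigma_F=\av{h(u-\av u)}\times\av u$,
\begin{equation}\label{Fbounds}
|\sigma_F|^2\le\av{h^2}F,\qquad|\beta_F|\le2\av{h^2}+\cE/L .
\end{equation}

\begin{lemma}\label{lem:av}
For every $\lambda>0$,
\begin{equation}\label{key}
\E\big[e^{-\lambda F}\beta_F\big]=\E\big[\lambda e^{-\lambda F}|\sigma_F|^2\big].
\end{equation}
If $h$ is a non-zero constant, then $\E\av{u_0}=0$.
\end{lemma}
\begin{proof}
Average \eqref{ito} over $D$. By \eqref{geo} and the boundary condition,
\begin{equation}\label{mean}
\mathrm d\av u=\nu\av{(|\partial_xu|^2-h^2)u}\dd t+\sqrt\nu\,\av{hu}\times\mathrm dW .
\end{equation}
It\^o's formula in $\R^3$ turns this into
\begin{equation}\label{itoF}
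\mathrm dF=2\nu\beta_F\dd t+2\sqrt\nu\,\sigma_F\cdot\mathrm dW,
\end{equation}
and \eqref{key} is Lemma \ref{lem:bal} with $n=0$. If $h$ is constant, then $\partial_xu=0$ by Lemma \ref{lem:mom}, and the expectation of \eqref{mean} reads $h^2\,\E\av{u_0}=0$.
\end{proof}

\section{Proof of Theorem \ref{th:limit}}\label{sec:limit}
Constants denoted by $C$ do not depend on $\nu$.

\subsection{Tightness and the bounds.}
The set $K_M:=\{v\in V:\cD(v)\le M\}$ is compact in $L^2$. Indeed, it is bounded in $H^2$ by \eqref{poinc}. So any sequence in it has a subsequence converging weakly in $H^2$ and strongly in $C^1(\overline D)$, and the limit lies in $K_M$. By Lemma \ref{lem:mom}, $\PP(z^\nu_t\notin K_M)\le A/M$.

Write $z^\nu_t-z^\nu_s=I+N$, where $I$ is the integral of the drift in \eqref{ito} and $N$ is the It\^o integral. Since $\|f\|\le2\sqrt{\cD}+\|h^2\|$, we have $\E\|I\|^2\le C|t-s|^2$. The Burkholder--Davis--Gundy inequality gives $\E\|N\|^4\le C|t-s|^2$. Because $|z^\nu|=1$, we also have $\|z^\nu_t-z^\nu_s\|\le\min(2\sqrt L,\|I\|)+\|N\|$. Hence
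\[
\E\|z^\nu_t-z^\nu_s\|^4\le8\big(4L\,\E\|I\|^2+\E\|N\|^4\big)\le C|t-s|^2,
\]
and Lemma \ref{lem:A2} gives tightness.

Let $z^{\nu_j}\to Z$ in law, with $\nu_j\to0$. By Skorokhod's representation theorem we may assume that copies $Z^j$ of $z^{\nu_j}$ converge to $Z$ almost surely in $C([0,\infty);L^2)$. Time shifts are continuous on this space, so $Z$ is stationary in $L^2$.

Extend $\cD$ by $+\infty$ outside $V$. It is then lower semicontinuous on $L^2$, since each $K_M$ is closed. The same holds for $\|\partial_x\cdot\|$ and $\|\partial_x^2\cdot\|$. Fatou's lemma and \eqref{geo} now give \eqref{bounds}, and $Z_t\in V$ almost surely for each $t$. Borel subsets of $H^1$ are Borel in $L^2$, so $Z$ is stationary in $H^1$.

Finally, $v=Z^j_t-Z_t$ satisfies the Neumann condition, so $\|\partial_xv\|^2\le\|v\|\,\|\partial_x^2v\|$. By the Cauchy--Schwarz inequality and the $H^2$ bounds,
\begin{equation}\label{strong}
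\E\|Z^j_t-Z_t\|_{H^1}^2\to0\quad\text{for each $t$, boundedly in $t$.}
\end{equation}

\subsection{Proof of a.\ and c.}
For $\varphi\in C_c^\infty(D;\R^3)$, equation \eqref{ito}, the bound $\E\cD\le A$ and It\^o's isometry give
\[
\E\Big|(Z^j_t-Z^j_0,\varphi)+\int_0^t(Z^j_r\times\partial_xZ^j_r,\partial_x\varphi)\dd r\Big|\le C_{t,\varphi}\sqrt{\nu_j}.
\]
By \eqref{strong}, the same expression with $Z$ in place of $Z^j$ vanishes. By \eqref{bounds} and Fubini's theorem, almost surely $Z\in L^2_{\rm loc}([0,\infty);H^2)$ and $Z_t\in V$ for a.e.\ $t$. Taking countable dense sets of $t$ and $\varphi$, we conclude that $Z$ is almost surely a strong solution.

Lemma \ref{lem:A1} without noise shows that $Z\in C([0,\infty);H^1)$ and that $\|\partial_xZ_t\|$ is constant, because $(\partial_x^2Z,Z\times\partial_x^2Z)=0$. In particular $Z\in L^\infty([0,\infty);H^1)$. Moreover $\partial_t\av{Z_t}=\av{\partial_x(Z_t\times\partial_xZ_t)}=0$, and $\|Z_t-Q\|^2=2L(1-\av{Z_t}\cdot Q)$.

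\subsection{Proof of d., e.\ and f.}
Suppose that $A=0$. By \eqref{bounds} and c., $Z_t=\av{Z_t}=\av{Z_0}$. If $h\neq0$, this unit vector has mean zero by Lemma \ref{lem:av} and \eqref{strong}, so it is not deterministic.

Suppose that $A>0$. By \eqref{Fbounds} and \eqref{strong}, the identity \eqref{key} holds at $Z_0$. Let $\lambda\to\infty$. The integrand on the right is at most $\av{h^2}\lambda Fe^{-\lambda F}$, which is bounded and tends to zero pointwise. On the left, $F$ vanishes exactly at the constant maps, where $\beta_F=\av{h^2}-\av h^2$. Dominated convergence gives
\[
\big(\av{h^2}-\av h^2\big)\,\PP(\partial_xZ_0=0)=0 .
\]
The first factor is positive, as $h$ is not constant. Together with c., this shows that almost surely $\partial_xZ_t\ne0$ for all $t$. Then $\partial_x^2Z_t\neq0$, because an affine map into the sphere is constant. By \eqref{poinc}, $\|\partial_tZ_t\|^2=\cD(Z_t)>0$ for a.e.\ $t$. This proves d.

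Assume that $\PP(Z=g)=\alpha>0$ for some trajectory $g$. By stationarity, $\PP(Z_0=g_t)\ge\alpha$ for every $t$. So the continuous path $g$ takes at most $1/\alpha$ values and is constant, contradicting d. This gives e.\ and excludes the first form in f. The second is excluded because $Z_t$ is continuous and non-constant in $x$. \qed

\begin{remark}\label{rem:p}
Let $L=1$, and suppose that an inviscid limit satisfies $\sup_p\E\|\partial_xZ_0\|^p<\infty$. Then almost surely $\|\partial_xZ_0\|\le1$, and so $Z_0(x)\cdot Z_0(y)\ge1/2$ for all $x,y$. It follows that
\[
\beta_F(Z_0)\ge\frac12\iint_{D^2}(h(x)-h(y))^2\,Z_0(x)\cdot Z_0(y)\dd x\dd y-1\ge\frac{\av{h^2}-\av h^2}2-1 .
\]
Letting $\lambda\to0$ in \eqref{key} gives $\E\beta_F(Z_0)=0$. Hence no bound uniform in $p$ can hold when $\av{h^2}-\av h^2>2$.
\end{remark}

\section{Stationary solutions to related equations.}\label{sec:other}
Removing a noise of the form $u\times\circ\dd B$ by a rotation is a known device; see \cite{GLT} for the LLG equation. Part b.\ follows \cite{JS,GH}.

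\begin{proof}[Proof of Corollary \ref{cor}]
a. Take $B$ and a Haar distributed $G_0$ such that $Z$, $G_0$, $B$ are independent. Use the augmented filtration generated by the whole path $Z$, by $G_0$, and by $B$ up to time $t$. Let $U$ solve the linear matrix equation
\[
\mathrm d(U_ta)=U_ta\times\circ\dd B_t\quad(a\in\R^3),\qquad U_0=\mathrm{Id}.
\]
Its coefficients are antisymmetric, so $U_t\in SO(3)$. The Markov process $G_t:=U_tG_0$ has the Haar law at all times, hence is stationary. It is independent of $Z$, so $Y=GZ$ is stationary too. The paths of $Z$ are absolutely continuous in $L^2$, and the product rule gives
\[
\mathrm dY=G(Z\times\partial_x^2Z)\dd t+Y\times\circ\dd B=Y\times\partial_x^2Y\dd t+Y\times\circ\dd B .
\]
The other assertions hold because $G_t$ is an isometry which is continuous in $t$ and independent of $x$. For constant $h$, $Y$ is the stationary spherical Brownian motion. For non-constant $h$ it is a different solution to the same equation.

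b. Integrate \eqref{SME} from $0$ to $x$, using \eqref{geo} and $\partial_xZ_r(0)=0$. This gives $\gamma_t-\gamma_0=\int_0^tZ_r\times\partial_xZ_r\dd r$, which is the required equation. The map $Z_t\mapsto\gamma_t$ is linear, bounded from $H^1$ to $H^2$ and injective. Thus $\gamma$ inherits continuity, stationarity and non-triviality from $Z$.
\end{proof}

\appendix
\section{Two standard facts.}\label{app}
The first is It\^o's formula for the square of the norm \cite{KR}, applied to $\partial_xu$ in the triple $H_0^1\subset L^2\subset H^{-1}$. For $g_i=0$ it is the Lions--Magenes lemma.

\begin{lemma}\label{lem:A1}
Let $\mathrm du=f\dd t+\sum_{i=1}^3g_i\dd W^i$ in $L^2$, with $u,f,g_i$ progressively measurable. Assume that almost surely $u_0\in H^1$, $\partial_xu\in L^2_{\rm loc}([0,\infty);H^1_0)$, $f\in L^2_{\rm loc}([0,\infty);L^2)$ and $g_i\in L^2_{\rm loc}([0,\infty);H^1)$. Then almost surely $u\in C([0,\infty);H^1)$, and
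\[
\mathrm d\|\partial_xu\|^2=\Big[-2(\partial_x^2u,f)+\sum_i\|\partial_xg_i\|^2\Big]\dd t+2\sum_i(\partial_xu,\partial_xg_i)\dd W^i .
\]
\end{lemma}

The second is Kolmogorov's tightness criterion, that is, the Kolmogorov--Chentsov estimate combined with the Arzel\`a--Ascoli theorem \cite[Chapters 3 and 16]{Kal}.

\begin{lemma}\label{lem:A2}
Let $(X^\nu)_\nu$ be continuous processes in a separable Hilbert space $H$. Assume that $(X^\nu_t)_\nu$ is tight for each $t$, and that $\E\|X^\nu_t-X^\nu_s\|_H^4\le C|t-s|^2$ for all $s,t,\nu$. Then $(X^\nu)_\nu$ is tight in $C([0,\infty);H)$, with the topology of locally uniform convergence.
\end{lemma}

\end{document}
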